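# Nonlinear modes for the attractive Gross–Pitaevskii equation in multi-well traps: completeness and a sharp uniqueness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional Gross–Pitaevskii equation with attractive nonlinearity is considered in a trap which is convex far from the origin and otherwise arbitrary. Every confining polynomial is admitted. For each chemical potential we prove that the nonlinear modes consist of a finite set, lying in an explicitly determined window of the shooting parameter, and a single infinite sequence of nondegenerate modes with consecutive numbers of zeros. For multi-well traps we find where uniqueness begins. As $\omega\to-\infty$, the mode with $n$ zeros is unique above, and non-unique below, a threshold asymptotic to $L\sqrt{|\omega|}/\ln|\omega|$. Here $L$ is the width of the trap at the level of its highest barrier.

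## 1. Introduction

Stationary states of a cigar-shaped Bose–Einstein condensate satisfy the Gross–Pitaevskii equation
$$\psi''+(\omega-V(x))\psi+\sigma\psi^3=0. \tag{1}$$
Here $V$ is the trap and $\omega$ is the chemical potential. The interaction is attractive for $\sigma=1$ and repulsive for $\sigma=-1$. A *nonlinear mode* is a nonzero real solution which vanishes at $\pm\infty$; we identify $\psi$ with $-\psi$. A mode is *nondegenerate* if the linearization of (1) has no nonzero solution vanishing at $\pm\infty$.

Alfimov and Zezyulin [1] asked whether all modes of a given trap can be listed. They labelled the solutions decaying at one end by a real constant. For $\sigma=-1$ they used blow-up to confine the search to a finite window of this constant, an approach extended to other repulsive models in [2]. For $\sigma=1$ no solution blows up, and completeness was left unproved. In the double well, more and more branches appeared as the window was widened.

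The recent uniqueness theorems for a prescribed number of zeros concern radial solutions. Tang [3] treated the equation without potential, and Chen and Wang [4] the harmonic trap in dimensions $d\ge2$ at $\omega=0$. With several wells such uniqueness is false, and the known results point to abundance. There are modes without linear counterpart [5], clusters of spikes [6], and families whose size grows in the semiclassical limit [7]. Positive states at large $|\omega|$ are studied in [8]. We know of no theorem which limits the number of excited modes in a general multi-well trap.

This paper gives such a theorem and finds the asymptotically exact range of uniqueness. We take $\sigma=1$ and assume:

**(V)** $V\in C^3(\mathbb R)$, $V\to+\infty$ as $|x|\to\infty$, and $V''\ge0$ for large $|x|$.

The trap need not be even, and the number of its wells is not restricted.

Section 2 describes the approach and states the completeness theorem. Section 3 states the sharp threshold, and Section 4 is a summary. The proofs are in Appendices A–C.

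## 2. The description of the approach

### 2.1. The idea of the approach

Put $Q=V-\omega$, and write $f_\pm=\max(\pm f,0)$. Along a solution of (1),
$$H=\tfrac12\psi'^2-\tfrac12Q\psi^2+\tfrac14\psi^4\qquad\text{satisfies}\qquad H'=-\tfrac12V'\psi^2. \tag{2}$$
Let $\varphi$ be a solution of $\varphi''=Q\varphi$ which is positive near $-\infty$ and decays there. As in [1], the solutions of (1) vanishing at $-\infty$ form a family $\psi(x;C)$ with $\psi/\varphi\to C$ (Lemma A.1). It suffices to take $C>0$.

Uniqueness follows if the number of zeros increases whenever $C$ passes through a mode. This scheme and the Wronskians used below are classical; see [9, 3]. Our main tool is an identity for the variational equation (Lemma A.2). When $H>0$, it reduces the required monotonicity to the positivity of a quadratic form whose only indefinite term has weight $V''\psi^2$. A highly excited mode spreads its density evenly over the wells, so only the *integral* of $V''$ matters. This integral is positive because the trap confines.

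### 2.2. Mathematical basis

Fix $J=[-\ell,\ell]$ such that $V''\ge0$ outside $J$ and $V'(-\ell)<0<V'(\ell)$. Let $M\ge1$ be an upper bound for $\ell$, for $1/(V'(\ell)-V'(-\ell))$, and for $|V'|,|V''|,|V'''|$ on $J$. Set
$$\varepsilon=\frac1{100M^5},\qquad H_*=\frac2{\varepsilon^4}+\frac{16M}{\varepsilon}\max_JQ_+ . \tag{3}$$

**Theorem 1.** *Let (V) hold and $\omega\in\mathbb R$. Then:*

*(a) $H(-\ell;C)$ increases strictly from $0$ to $\infty$ with $C$, so it equals $H_*$ at exactly one point $C_*>0$;*

*(b) only finitely many modes have $C<C_*$;*

*(c) the other modes form a sequence $C_m<C_{m+1}<\dots\to\infty$, where $m$ is the number of zeros of $\psi(\cdot\,;C_*)$; the mode $\psi(\cdot\,;C_n)$ has exactly $n$ zeros and is nondegenerate;*

*(d) if $\omega\ge\max_JV+2\varepsilon^{-2}$, all modes are nondegenerate and no two have the same number of zeros.*

*Comment.* This supplies the stopping rule missing in [1] for $\sigma=1$. The scan in $C$ may be ended once $H(-\ell;C)\ge H_*$, since (c) describes all remaining modes.

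By Theorem 1 there is a least integer $n_*(\omega)\ge0$ such that exactly one mode has $n$ zeros for each $n\ge n_*(\omega)$. In an even trap these modes have parity $(-1)^n$.

## 3. The uniqueness threshold

### 3.1. Multi-well potentials

Suppose that $V$ has finitely many critical points and that its largest critical value $V^*$ is attained at a local maximum. This holds, for example, if there are at least two wells and all critical points are nondegenerate. Let
$$x_0<x_1<\dots<x_{p+1},\qquad p\ge1,$$
be the roots of $V=V^*$. Then $\{V\le V^*\}=[x_0,x_{p+1}]$, and $x_1,\dots,x_p$ are the highest barriers. Put
$$L=x_{p+1}-x_0,\qquad \nu=\frac{\sqrt{|\omega|}}{\ln|\omega|}.$$

**Theorem 2.** *Under these assumptions and (V), for each $\eta>0$ and all sufficiently large $-\omega$:*

*(a) for every $n\ge(L+\eta)\nu$ there is exactly one mode with $n$ zeros, and it is nondegenerate;*

*(b) for every $0\le n\le(L-\eta)\nu$ there are at least two modes with $n$ zeros. If $V$ is even, some of them are neither even nor odd. If also $n\ge\eta\nu$, then for any such $V$ there are at least $c\nu^p$ modes with $n$ zeros, where $c=c(V,\eta)>0$.*

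*In particular, $n_*(\omega)\sim L\sqrt{|\omega|}/\ln|\omega|$ as $\omega\to-\infty$.*

One may picture solitons of alternating sign as an incompressible liquid with $\nu$ solitons per unit length. The liquid can be shared between the wells in many ways until it covers the highest barrier.

### 3.2. The double-well potential

For $V=\alpha x^4+\beta x^2$ with $\alpha>0>\beta$ one has $V^*=0$, and therefore
$$n_*(\omega)\sim2\sqrt{\frac{|\beta|}{\alpha}}\;\frac{\sqrt{|\omega|}}{\ln|\omega|}.$$
For the trap $10x^4-20x^2$ of [1] the constant is $2\sqrt2$. At each $\omega$ only finitely many modes are nonsymmetric, and the largest number of zeros of a nonsymmetric mode has the same asymptotics.

## 4. Conclusion

Although attractive nonlinearity produces infinitely many modes, listing them reduces to a search in a finite window, as in the repulsive case. In a multi-well trap the onset of uniqueness is governed, to leading order, by the single length $L$. The constants in (3) are explicit but far from optimal, and would have to be sharpened for practical computation. Dynamical stability and traps which are not convex at infinity are not treated here.

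## Appendix A. The shooting family

We call $\int\psi^2dx$ the *mass*, and the components of $\{\psi\ne0\}$ *nodal intervals*. From (2),
$$\psi^2\le2Q_++2\sqrt{H_+},\qquad |H'|\le|V'|\big(Q_++\sqrt{H_+}\big), \tag{A1}$$
so all solutions are global.

Let $I$ be a nodal interval on which $Q\ge\kappa^2>0$, with $\psi\to0$ at both ends. Then $P=\int_I(\psi'^2+Q\psi^2)=\int_I\psi^4$ and $\max_I\psi^2\le P/(2\kappa)$. Hence
$$\int_I\psi^2\ge2\kappa. \tag{A2}$$

The first lemma is the coding theorem of [1], reproved under our hypotheses.

**Lemma A.1.** *For each $C\in\mathbb R$ there is a unique solution with $\psi/\varphi\to C$ at $-\infty$, and every solution vanishing at $-\infty$ arises in this way. It is analytic in $C$, and $v=\partial_C\psi$ satisfies $v/\varphi\to1$. For $C\neq0$ in a bounded set, the zeros are uniformly bounded below. Moreover,*
$$H(x)=-\tfrac12\int_{-\infty}^xV'\psi^2. \tag{A3}$$

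*Proof.* Take $\bar x\le-\ell$ with $\kappa^2=Q(\bar x)>0$. On $(-\infty,\bar x]$ we have $\varphi'\ge\kappa\varphi>0$. For $g=\psi/\varphi$ consider
$$g(x)=C-\int_{-\infty}^xG(x,t)\psi^2(t)g(t)\,dt,\qquad 0\le G(x,t)=\varphi^2(t)\int_t^x\varphi^{-2}\le\frac1{2\kappa}.$$
With $\psi=\varphi g$ and $\bar x$ sufficiently negative, this is a contraction on $\sup|g|\le2R$, uniformly in complex $|C|\le R$. It yields a solution of (1) analytic in $C$. Since $g\to C$ uniformly in $C$, Cauchy's estimate gives $\partial_Cg\to1$.

Conversely, a solution $\psi$ vanishing at $-\infty$ decays exponentially. With its $\psi^2$ as a given coefficient and $C=1$, the integral equation has a bounded solution $g$. Both $\varphi g$ and $\psi$ are decaying solutions of $u''=(Q-\psi^2)u$, so they are proportional. Thus $\psi/\varphi$ is the fixed point for some $C$.

The integral equation also gives
$$\int_{-\infty}^{\bar x}\psi^2\le\kappa/2\quad\Longrightarrow\quad|g-C|\le|C|/3\ \text{ on }(-\infty,\bar x], \tag{A4}$$
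which bounds the zeros from below. Finally, $(\psi\psi')'=\psi'^2+Q\psi^2-\psi^4$ shows that $H$ is integrable near $-\infty$. It is also monotone there, so it tends to $0$. ∎

Where $H>0$, define
$$K=\psi'^2-\psi\psi''=2H+\tfrac12\psi^4,\qquad W=\psi'v-\psi v',\qquad A=\psi'v'-\psi''v=\partial_CH,$$
$$s=\tfrac12V'\psi^2,\qquad\xi=W/K,\qquad F=A+s\xi,$$
$$\lambda=\frac{s(4H-\psi^4)}{K^2},\qquad\mu=\frac{2\psi^4}{K^2},\qquad E=\mu\,(F^2+HV'^2\xi^2).$$

**Lemma A.2.** *Where $H>0$,*
$$\xi'=\lambda\xi+\mu F,\qquad(\xi F)'=E+\tfrac12V''\psi^2\xi^2,\qquad E\ge2H\xi'^2. \tag{A5}$$

*Proof.* From $v''=(Q-3\psi^2)v$ we get
$$W'=2\psi^3v,\qquad A'=-V'\psi v,\qquad K'=2\psi^3\psi'-2s,\qquad v=\xi\psi'+\psi A/K.$$
Hence $\xi'=\mu A+2s\xi/K=\lambda\xi+\mu F$. Next,
$$F'=\tfrac12V''\psi^2\xi-2sA/K+s\xi'=-\lambda F+\big(\tfrac12V''\psi^2+\mu HV'^2\big)\xi,$$
because $2s^2/K+s\lambda=8Hs^2/K^2=\mu HV'^2$. This gives the second identity. By the Cauchy–Schwarz inequality,
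$$\xi'^2\le\frac{\psi^4}{K^4}\Big(4\psi^4+\frac{(4H-\psi^4)^2}{4H}\Big)(F^2+HV'^2\xi^2)=\frac E{2H}.\qquad∎$$

**Lemma A.3.** *For $C>0$, the functions $\xi,F,A$ are positive on $(-\infty,-\ell]$. Also $H(-\ell;C)\to\infty$ as $C\to\infty$.*

*Proof.* On this half-line $V'\le V'(-\ell)<0$, and $H>0$ by (A3). Near $-\infty$ we have $\psi,v>0$ and $0<W=2\int_{-\infty}^x\psi^3v=O(H)$, so $\xi$ is positive and bounded. There $A$ increases. It tends to $0$ along a sequence, since $\psi''$ is integrable, so $A>0$ near $-\infty$.

Thus $\xi F\ge-H'\xi^2$ near $-\infty$, and the right side tends to $0$ along a sequence. By (A5), $\xi F$ increases strictly on $(-\infty,-\ell]$. It is therefore positive there, and so are $\xi$, $F$ and $A=F-s\xi$.

If $H(-\ell;C)$ stayed bounded, so would the mass on $(-\infty,-\ell]$. Then (A4) would give $\psi\ge2C\varphi/3$ on a fixed half-line, a contradiction for large $C$. ∎

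Call a mode **regular** if $H>0$ and $\xi>0$ on $J$, and $F(\ell)>0$.

**Lemma A.4.** *Suppose a mode has $H>0$ on $J$ but is not regular. Then there are a Lipschitz function $\xi\not\equiv0$ and a bounded function $F$ on $J$ such that $\xi'=\lambda\xi+\mu F$ and $E\ge2H\xi'^2$ almost everywhere, and*
$$\int_J\big(E+\tfrac12V''\psi^2\xi^2\big)<0. \tag{A6}$$

*Proof.* Let $t$ be the first zero of $\xi$ in $J$, or $t=\ell$ if there is none. Then $(\xi F)(t)\le0<(\xi F)(-\ell)$. Replace $(\xi,F)$ by zero on $(t,\ell]$ and integrate (A5). ∎

Let $Z(C)$ be the number of zeros of $\psi(\cdot\,;C)$, for $C>0$.

**Lemma A.5.** *$Z$ is finite, and it is locally constant away from the modes. Near a mode with $n$ zeros, $Z\in\{n,n+1\}$. If this mode is regular, it is nondegenerate, and $Z=n$ just to its left and $Z=n+1$ just to its right.*

*Proof.* Suppose $H\ge0$ on $[\ell,\infty)$. Then $\psi\in L^2$ by (2), and there are finitely many zeros by (A2). Far to the right, $(\ln|\psi|)''=-K/\psi^2<0$. Hence $\psi\to0$, and $\psi$ is a mode.

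Any other solution therefore has $H(X)<0$ at some $X\ge\ell$. It has no zeros beyond $X$, since $H$ decreases there and is positive at a zero. This condition is open in $C$ and zeros are simple, so $Z$ is locally constant.

For a mode, take $X>\ell$ beyond the last zero, with $Q\ge1$ on $[X,\infty)$ and $H(X)<V'(\ell)$. Nearby solutions have $n$ zeros before $X$. By (2) and (A2) they have at most one zero after $X$.

Now let the mode be regular. If $v$ decayed at $+\infty$, the mirror image of Lemma A.3 would give $(\xi F)(\ell)<0$. So the mode is nondegenerate, and $|v|$ eventually increases to infinity. On $[\ell,\infty)$ we have $H>0$ and $\xi F$ increases, so $W>0$. Since $(v/\psi)'=-W/\psi^2$, it follows that $v/\psi\to-\infty$.

Assume for definiteness that $\psi>0$ near $+\infty$. Enlarge $X$ so that $\psi',v,v'<0$ and $Q>3\psi^2(X)$ on $[X,\infty)$. For a nearby solution $\tilde\psi$ with parameter $\tilde C$, the difference $d=\tilde\psi-\psi$ satisfies
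$$d''=(Q-\psi^2-\psi\tilde\psi-\tilde\psi^2)\,d.$$

If $\tilde C>C$, then $d(X),d'(X)<0$. So $d$ is decreasing and concave as long as $\tilde\psi>0$, and $\tilde\psi$ must vanish.

If $\tilde C<C$, then $d(X),d'(X)>0$. Suppose $\tilde\psi$ has a first zero $z>X$. Its energy $H$ is then positive on $[X,z]$, so $\tilde\psi$ is log-concave there, and hence decreasing. The coefficient of $d$ stays positive, so $d(z)>0$, which is impossible. ∎

Thus the set $\{Z>n\}$ is open, and its boundary points in $(0,\infty)$ are modes with $n$ zeros. A regular mode with $n$ zeros is a left endpoint, and not a right endpoint, of a component of this set. We obtain:

**Corollary A.6.** *If $Z$ takes a value $\le n$ and a value $>n$, a mode with $n$ zeros exists. If all modes with $n$ zeros are regular, there is at most one.*

## Appendix B. Proof of Theorem 1

Where $H>0$, the function $y=\psi'/\psi$ satisfies $y'=-K/\psi^2$ and $y^2-Q=2H/\psi^2-\psi^2/2$. Therefore
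$$y'=-w,\quad\psi^2=r,\qquad\text{where}\quad w=\sqrt{(y^2-Q)^2+4H},\quad r=w-(y^2-Q). \tag{B1}$$
Between consecutive zeros, $y$ decreases from $+\infty$ to $-\infty$. The length and mass of such a nodal interval are $\int dy/w$ and $\int r\,dy/w$, with $Q,H$ evaluated along the solution. As functions of $(y,Q,H)$, both $f=\ln w$ and $f=\ln r$ satisfy
$$|\partial_Qf|\le1/w,\qquad0\le H\,\partial_Hf\le1. \tag{B2}$$

**Lemma B.1.** *A mode is regular if, on $J$,*
$$H>0,\qquad4H+Q_-^2\ge4\varepsilon^{-4},\qquad N:=\int_J\psi^2\le\varepsilon\min_JH. \tag{B3}$$

*Proof.* For every $y$ and every $x\in J$ we have $w(y,Q(x),H(x))\ge2\varepsilon^{-2}$. By (B2), at fixed $y$ the variation of $\ln w$ and of $\ln r$ over $J$ is at most
$$M^2\varepsilon^2+M\varepsilon/2\le\delta:=M\varepsilon\le10^{-2}.$$

Let $T_0$ and $\rho_0T_0$ be the length and mass integrals with $Q,H$ frozen at $x=-\ell$. The set $\{y:|y^2-Q|<1/t\}$ has measure at most $2\sqrt{2/t}$. Hence
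$$T_0\le\int_0^{1/\min w}2\sqrt{2/t}\,dt\le4\min\{\varepsilon,\,H(-\ell)^{-1/4}\}. \tag{B4}$$

Each nodal interval contained in $J$ has length within a factor $e^{\delta}$ of $T_0$, and mass within a factor $e^{2\delta}$ of $\rho_0T_0$. The upper bounds also hold for incomplete intervals. Summing, we get for $x\in J$
$$\Big|\int_{-\ell}^x(\psi^2-\rho_0)\Big|\le\rho_0\big[2\ell(e^{3\delta}-1)+2e^{2\delta}T_0\big]\le15M^2\varepsilon\rho_0.$$
In particular $N\le3M\rho_0$. Integration by parts gives
$$\int_JV''\psi^2\ge\rho_0\Big(\frac1M-45M^4\varepsilon\Big)\ge\frac N{6M^2}.$$

Let $\xi$ be Lipschitz with $\max_J|\xi|=1$, and put $D=\int_J|\xi'|$. Then $1-2D\le\xi^2\le1$, and
$$\int_J(4H\xi'^2+V''\psi^2\xi^2)\ge N\Big(\frac{2D^2}{\varepsilon M}+\frac1{6M^2}-2MD\Big)\ge N\Big(\frac1{6M^2}-\frac{\varepsilon M^3}2\Big)>0.$$
This excludes (A6). ∎

*Proof of Theorem 1.* Part (a) is Lemma A.3.

Let $C\ge C_*$ and $H_0=H(-\ell)$. As long as $H\le2H_0$, (A1) and (3) bound the mass accumulated in $J$ by
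$$2M\big(2\max_JQ_++3\sqrt{H_0}\big)\le\varepsilon H_0/2.$$
Then $|H-H_0|\le M\varepsilon H_0/4$. By continuity these bounds hold on all of $J$, and (B3) follows. So every mode with $C\ge C_*$ is regular. Moreover, by (B4),
$$\text{the zeros of }\psi(\cdot\,;C)\text{ become dense in }J\text{ as }C\to\infty. \tag{B5}$$

Let $\gamma_+$ be the set of values $(\psi(\ell),\psi'(\ell))$ of solutions vanishing at $+\infty$. By the mirror images of Lemmas A.1 and A.3, it is the image of a proper injective analytic immersion of $\mathbb R$. Hence the set of real $C$ for which $(\psi,\psi')(\ell;C)\in\gamma_+$ is closed, and is locally the zero set of an analytic function. It is either discrete or all of $\mathbb R$. In the second case every mode would be degenerate, which is false for $C\ge C_*$. So it is discrete, and (b) follows.

Part (c) now follows from Lemma A.5 and (B5).

In case (d), $Q\le-2\varepsilon^{-2}$ on $J$. So $H>0$ and $\psi^2\le\varepsilon^2H$ there. By (2), $\max_JH\le2\min_JH$, and thus $N\le4M\varepsilon^2\min_JH$. Every mode satisfies (B3), and Corollary A.6 applies. ∎

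## Appendix C. Proof of Theorem 2

Enlarge $J$ so that $[x_0,x_{p+1}]$ lies in its interior. Write
$$\omega=-k^2,\qquad\nu=\frac k{2\ln k},\qquad\rho=4k\nu,\qquad k\to\infty.$$
Then $Q\ge k^2/2$ everywhere, and $Q=k^2+O(1)$ on bounded sets. The letters $c,B$ denote positive constants independent of $k$.

### C.1. Local estimates

Consider any sequence of nonzero solutions with $0<H(-\ell)\le Bk^2$, on a fixed bounded interval. By (A1) and (2), after enlarging $B$, we have there $H\le Bk^2$, $\psi=O(k)$ and $\psi'=O(k^2)$.

**Lemma C.1.** *The following hold uniformly.*

*(i) Consecutive zeros are at least $(1-o(1))/\nu$ apart.*

*(ii) Where $H>0$, a complete nodal interval has mass $(4+o(1))k$, and a part of one has at most this mass.*

*(iii) Where $H\ge ck$, zero-free intervals have length $O(1/\nu)$.*

*(iv) An interval $I$ on which $H\ge c\rho$ contains $(|I|+o(1))\nu$ zeros and has mass $(|I|+o(1))\rho$. Also $\int_I|\lambda|\to0$ and $\rho\int_I\mu\to0$.*

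*Proof.* (i) At a maximum of $|\psi|$ we have $\psi^2\ge Q$. Since $\psi'^2\le2H+Q\psi^2$, the distance between the zeros is at least
$$2\int_0^{k/2}\frac{du}{\sqrt{Bk^2+(k^2+B)u^2}}=\frac{1+o(1)}\nu.$$

(ii) Put $y=kt$. The ratio $r/w\in(0,2)$ tends to $2$ for $|t|<1$ and to $0$ for $|t|>1$. It is $O(t^{-4})$ for $|t|\ge2$. Apply dominated convergence.

(iii) Here $w=(1+o(1))\sqrt{(y^2-k^2)^2+4H}$. For constant $0<h\le Bk^2$,
$$\int_{\mathbb R}\frac{dy}{\sqrt{(y^2-k^2)^2+4h}}=\frac{\ln(k^4/h)+O(1)}k.$$
Take $h=ck$.

(iv) Taking $h=c\rho$ bounds the lengths by $(1+o(1))/\nu$. With (i) and (ii), this gives the number of zeros and the mass. Next, $|\lambda|\le|V'|/w\le|V'|/(2\sqrt H)\to0$. Finally $\mu=2/w^2$ and $|y^2-k^2|\ge k\,\big||y|-k\big|$. So each nodal interval contributes $2\int dy/w^3=O(1/(k\rho))$ to $\int\mu\,dx$, and $\rho\int_I\mu=O(\nu/k)\to0$. ∎

**Lemma C.2.** *Fix $t_0<t_1$ with $V'(t_0)<0$ and $V<V(t_0)$ on $(t_0,t_1]$. Suppose $H(t_0)\ge ck$. Then for each small $\theta>0$ and large $k$, we have $H\ge ck$ on $[t_0,t_1]$ and $H\ge c_\theta\rho$ on $[t_0+\theta,t_1]$. The interval $(t_0,t_1)$ contains $(t_1-t_0+o(1))\nu$ zeros. The mirror statement also holds.*

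*Proof.* For small $\theta$, we have $V'<0$ on $[t_0,t_0+\theta]$ and $V\le V(t_0+\theta)$ on $[t_0+\theta,t_1]$. On the first interval $H$ increases, so (ii) and (iii) give $H(t_0+\theta)\ge2c_\theta\rho$. As long as $H\ge c_\theta\rho$ on the second interval, (2) and (iv) give
$$H(x)-H(t_0+\theta)=\tfrac12\rho\,\big(V(t_0+\theta)-V(x)\big)+o(\rho)\ge-o(\rho).$$
So the bound persists up to $t_1$. The number of zeros follows from (i) and (iv) on letting $\theta\to0$. ∎

We also note that $y'=Q-\psi^2-y^2\le2k^2-y^2$ on bounded sets. If $[x-1,x]$ contains no zero, comparison gives $y(x)\le2k$. If in addition $y(x)\ge0$ and $\psi(x)=O(k)$, then
$$H(x)\le Bk^2\psi^2(x). \tag{C1}$$

### C.2. Uniqueness above the threshold

Suppose that, along a sequence $k\to\infty$, there are non-regular modes with zeros $z_1<\dots<z_n$, where $n\ge(L+\eta)\nu$. By Appendix B, $H(-\ell)<H_*=O(k^2)$, so the local estimates apply. Pass to a subsequence with $z_1\to a$ and $z_n\to b$ in $[-\infty,\infty]$.

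*Step 1: all barriers are covered.* By Lemma C.1(i), either $a<x_0$ or $b>x_{p+1}$. The two cases are symmetric, so let $a<x_0$.

Fix any $t_0\in(a,x_0)$. Applying (A2) to $(-\infty,z_1)$ and using (A3), we get $H(t_0)\ge ck$. Lemma C.2 applies with some $t_1>x_{p+1}$. Hence $b>x_{p+1}$, and the same argument can be run from the right. We conclude that $H>0$ on $\mathbb R$, and that $H\ge c_I\rho$ on each compact $I\subset(a,b)$.

Put $a'=\max(a,-\ell)$ and $b'=\min(b,\ell)$. Then $a'<x_0$ and $b'>x_{p+1}$, so $V'(a')<0<V'(b')$. Take $(\xi,F)$ from Lemma A.4, normalized by $\int_J\psi^2\xi^2=\rho$. By (A6),
$$2\int_JH\xi'^2\le\int_JE\le M\rho/2. \tag{C2}$$

*Step 2: $\xi$ tends to a constant.* Let $I\subset(a',b')$ be a compact interval. By (C2), $\int_I\xi'^2$ is bounded. The normalization and Lemma C.1(iv) then bound $\sup_I|\xi|$. Therefore
$$\int_I|\xi'|\le\sup_I|\xi|\int_I|\lambda|+\Big(\int_I\mu\Big)^{1/2}\Big(\int_IE\Big)^{1/2}\to0.$$
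Along a subsequence, $\xi$ converges locally uniformly in $(a',b')$ to a constant $\xi_0$.

*Step 3: a tail estimate.* Fix a small $\theta>0$. If $a'-\theta>-\ell$, so that $a'=a$, we claim that
$$H\le B\psi^2/k\quad\text{on }[-\ell,a-\theta]. \tag{C3}$$

On $(-\infty,z_1)$ the function $y$ decreases, and it exceeds $k/2$ near $-\infty$. While $|y|\le k/2$ we have $r\ge w\ge k^2/4$. So the passage of $y$ from $k/2$ to $-k/2$ takes length at most $4/k$ and carries mass at least $k$. If it began before $a-\theta$, then $H\ge ck$ on $[a-\theta/2,z_1]$, contrary to Lemma C.1(iii).

Hence $y\ge k/2$ up to $a-\theta$, and $\psi^2(t)\le\psi^2(x)e^{-k(x-t)}$ for $t\le x\le a-\theta$. Integrating (2) from $-\ell-1$, and using (C1) at that point, gives (C3).

*Step 4: the edges are negligible.* Put $t=a'+\theta$ and $\zeta=\xi-\xi(t)$. The constants below do not depend on small $\theta$. On $[-\ell,t]$ we have $H'\ge c\psi^2$. Since $H$ increases there, (C2) gives $H(x)\zeta^2(x)\le B\rho\,(t-x)$.

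Let $S=\int_{-\ell}^tH'\zeta^2$. Use the last bound to the right of $a'-\theta$, and (C3) to the left. This gives
$$\int_{-\ell}^tH\zeta^2\le B(\rho\theta^2+S/k).$$
Integration by parts gives $S\le2\int_{-\ell}^tH|\zeta\zeta'|$. So $S^2\le B\rho(\rho\theta^2+S/k)$, and hence $S\le B\rho(\theta+1/k)$.

By Lemma C.1(i) and (ii), the mass of $[-\ell,t]$ is at most $(\theta+o(1))\rho$. Since $\xi(t)\to\xi_0$, it follows that
$$\int_{-\ell}^{a'+\theta}\psi^2\xi^2\le(B\theta+o(1))\rho.$$
The same estimate holds on $[b'-\theta,\ell]$.

*Step 5: contradiction.* Use Lemma C.1(iv) on $[a'+\theta,b'-\theta]$. Let $k\to\infty$ and then $\theta\to0$. The normalization gives $\xi_0^2(b'-a')=1$, and
$$\frac1\rho\int_JV''\psi^2\xi^2\to\frac{V'(b')-V'(a')}{b'-a'}>0.$$
This contradicts (A6). Thus, for large $k$, all modes with $n\ge(L+\eta)\nu$ zeros are regular. Nondegeneracy and uniqueness follow from Lemma A.5 and Corollary A.6.

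### C.3. Multiplicity below the threshold

For $C>0$ let $z_m(C)$ be the $m$th zero, or $+\infty$ if there is none, and put $z_0=-\infty$. Define:

- $X_m$ as the first point after $z_{m-1}$ where $|\psi|=k/2$, with $X_m=+\infty$ if $z_{m-1}=+\infty$;
- $Y_m$, when $z_m$ is finite, as the last point before $z_m$ where $|\psi|=k/2$.

While $0<|\psi|\le k/2$ we have $|\psi|''\ge k^2|\psi|/4$. So these points exist, $z_{m-1}<X_m<Y_m<z_m$ when $z_m$ is finite, and
$$y\ge k/2\ \text{ on }(z_{m-1},X_m],\qquad y\le-k/2\ \text{ on }[Y_m,z_m). \tag{C4}$$
For $m\ge1$ set $z_m(0)=X_m(0)=+\infty$. By transversality and Lemma A.1, $z_m$ and $X_m$ are continuous maps from $[0,\infty)$ to $(-\infty,+\infty]$. Likewise $Y_m$ is continuous where it is defined.

Fix a small $\theta>0$. Choose $\delta\in(0,\theta)$ so small that, for $0\le i\le p$, the conditions on $V$ in Lemma C.2 hold from $x_i+\delta$ to $x_{i+1}-\theta$, and their mirror images hold from $x_{i+1}-\delta$ to $x_i+\theta$. Put
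$$N_i=\lfloor(x_{i+1}-x_i-3\theta)\nu\rfloor.$$

By (B5) there is a least $\bar C$ with $X_1(\bar C)=x_0+\delta$. For $0<C\le\bar C$, (C4) and (C1) give $H(-\ell)\le1$. So the local estimates apply uniformly in this range. For large $k$ we claim:

**(F)** *If some $X_m$ equals $x_i+\delta$, or some $Y_m$ equals $x_{i+1}-\delta$, then $(x_i+\delta,x_{i+1}-\delta)$ contains at least $N_i+2$ zeros.*

In the first case, integrate (2) from $z_{m-1}$, where $H\ge0$, to $X_m$. The final stretch, on which $k/4\le|\psi|\le k/2$, has length comparable to $1/k$ and contributes at least $ck$. By (C4), the set where $V'>0$ makes an exponentially small contribution. So $H(X_m)\ge ck/2$, and Lemma C.2 applies. The second case is the mirror image.

Say that $[C',C'']\subset[0,\bar C]$ has *type $(i,m)$* if:

1. $X_{m+1}(C')=+\infty$ and $X_{m+1}(C'')=x_i+\delta$;
2. on $(C',C'']$ we have $x_i+\delta\le X_{m+1}<\infty$ and, when $m\ge1$, $Y_m<x_i$.

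The interval $[0,\bar C]$ has type $(0,0)$.

**Lemma C.3.** *For $i\le p$, an interval of type $(i,m)$ contains pairwise disjoint intervals of types $(i+1,m+j)$, $j=0,\dots,N_i$.*

*Proof.* Let $1\le j\le N_i+1$. By (F), $z_{m+j}(C'')<x_{i+1}-\delta$. Let $(C_j',C'']$ be the maximal interval ending at $C''$ on which $z_{m+j}$ is finite, and put $C_0'=C'$. Then $C_0'\le C_1'\le\dots$.

On $(C_j',C'']$ we cannot have $Y_{m+j}=x_{i+1}-\delta$. Indeed, by condition 2, the zeros in $(x_i+\delta,Y_{m+j})$ are among $z_m,\dots,z_{m+j-1}$, which is too few for (F). By continuity,
$$X_{m+j}<Y_{m+j}<x_{i+1}-\delta\quad\text{on }(C_j',C'']. \tag{C5}$$

Now let $0\le j\le N_i$. The function $X_{m+j+1}$ is infinite at $C_j'$ and finite on $(C_j',C'']$. By (C5) it is at most $x_{i+1}-\delta$ at $C_{j+1}'$. So it first takes the value $x_{i+1}+\delta$ at some $C_j''\in(C_j',C_{j+1}')$. The intervals $[C_j',C_j'']$ are as required. ∎

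Apply Lemma C.3 for $i=0,\dots,p$. To the tuples
$$(j_0,\dots,j_p),\qquad0\le j_i\le N_i,\qquad\sum j_i=n+1, \tag{C6}$$
there correspond pairwise disjoint intervals $[C',C'']$ of type $(p+1,n+1)$. On $(C',C'']$ we have $X_1<x_{p+1}$, so $C'>0$. Thus $C'$ is a boundary point of $\{Z>n\}$, and hence a mode with $n$ zeros. Distinct tuples give distinct modes.

At a peak of this mode $|\psi|>k/2$, and this inequality persists for nearby $C$. Condition 2 and (C5) then show that exactly $j_i$ of its nodal intervals have their peaks in $(x_i,x_{i+1})$.

Take $3(p+1)\theta<\eta/2$. If $n\le(L-\eta)\nu$, then $n+1<\sum N_i$ for large $k$. Filling the entries in (C6) to capacity from the left, and then from the right, gives two different tuples. For even $V$ they are reversals of each other, so the corresponding modes are neither even nor odd.

If also $n\ge\eta\nu$, each of $j_0,\dots,j_{p-1}$ can be chosen freely within $c\nu$ of $(n+1)N_i/\sum_l N_l$. This gives at least a constant multiple of $\nu^p$ tuples, and proves (b).

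Finally, (b) with $n=0$ shows that $Z$ takes the value $0$, while $Z\to\infty$ by (B5). Corollary A.6 gives a mode with every number of zeros, which completes (a). ∎

## References

[1] G. L. Alfimov and D. A. Zezyulin, Nonlinear modes for the Gross–Pitaevskii equation – demonstrative computation approach, arXiv:nlin/0703006.

[2] G. L. Alfimov, I. V. Barashenkov, A. P. Fedotov, V. V. Smirnov and D. A. Zezyulin, Global search for localised modes in scalar and vector nonlinear Schrödinger-type equations, arXiv:1809.00484.

[3] M. Tang, Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb R^n$, $n\ge3$, arXiv:2409.06915.

[4] W. Chen and Z. Wang, Uniqueness of prescribed-node radial bound states for a nonlinear Schrödinger equation with harmonic potential, arXiv:2612.18037.

[5] R. D'Agosta and C. Presilla, States without a linear counterpart in Bose–Einstein condensates, *Phys. Rev. A* **65** (2002) 043609.

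[6] M. del Pino, P. Felmer and K. Tanaka, An elementary construction of complex patterns in nonlinear Schrödinger equations, *Nonlinearity* **15** (2002) 1653.

[7] P. Felmer, S. Martínez and K. Tanaka, On the number of positive solutions of singularly perturbed 1D nonlinear Schrödinger equations, *J. Eur. Math. Soc.* **8** (2006) 253.

[8] E. Kirr and V. Natarajan, The global bifurcation picture for ground states in nonlinear Schrödinger equations, arXiv:1811.05716.

[9] M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Rational Mech. Anal.* **105** (1989) 243.
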